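# A short proof that potential maximal cliques can be generated with polynomial delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigoriev, Kobayashi, Tamaki and van der Zanden proved that the potential maximal cliques of a triconnected planar graph can be generated with polynomial delay. We give a short proof of this theorem that uses neither planarity nor connectivity. It applies to all graphs, and the algorithm runs in polynomial space. The only result we assume is the characterization of potential maximal cliques due to Bouchitté and Todinca.

## 1 Introduction

Let $G$ be a graph on $n$ vertices. The maximal cliques of the minimal triangulations of $G$ are called the *potential maximal cliques* (PMCs) of $G$, and we write $\Pi(G)$ for the set of them. Bouchitté and Todinca [6] showed that, once $\Pi(G)$ is available, treewidth and minimum fill-in can be computed in time $|\Pi(G)|n^{O(1)}$.

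This makes it important to list $\Pi(G)$ quickly. The algorithm of Bouchitté and Todinca [7] takes time quadratic in the number of minimal separators. Brosse et al. [8] gave an output-polynomial variant that uses polynomial space. Whether time $|\Pi(G)|n^{O(1)}$ suffices was a long-standing question [5]. Grigoriev, Kobayashi, Tamaki and van der Zanden [10] settled it for triconnected planar graphs in a stronger form: for these graphs, $\Pi(G)$ can be generated with polynomial delay.

Two more recent results concern general graphs. Kenig [11] generates the PMCs of size at most $k$ with delay $2^{O(k^3)}n^4\log n$. She also reports that Bergé, Limouzy and Schivre [2] list all PMCs of a connected graph with $m$ edges in total time $O(n^4m|\Pi(G)|)$, which answers the question above. A bound on the total time does not by itself bound the delay, and we make no use of this result. We know [2] only from the account in [11]. We therefore cannot compare our proof with theirs, or exclude that their method overlaps with ours or also yields a delay bound.

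In this paper, we give a short proof of the theorem of [10], for arbitrary graphs (Theorem 8). The proof in [10] has three parts. It develops the topology of an auxiliary *latching graph*, and classifies the subgraphs that PMCs induce in it, the *steerings*. It then generates these by nested enumerations of chordless cycles and paths, with a scheduler that suppresses duplicates. We need none of these parts, and we do not reprove the classification. Instead, one greedy procedure (Lemma 3) shows that each PMC arises, in one of $O(n^2)$ ways, from a PMC of a smaller graph or from a PMC of the same graph with smaller rank. This arranges the PMCs in a tree of polynomial depth, and the algorithm is a depth-first traversal of the tree.

Several of our ingredients are borrowed. Adding the vertices one at a time, and the notion of activeness, come from [7]. Corollary 4 is known, and a depth-first treatment of the resulting sequence of graphs is used in [8]. Proposition 2 is a form of the vertex representation of PMCs used by Fomin and Villanger [9]. Passing to a new solution by adding the neighborhood of one vertex is the step used by Berry, Bordat and Cogis [3] for minimal separators, and by Kurita and Kobayashi [12] for multiway cuts. The procedure in Lemma 3 resembles the triangulation algorithm of Berry et al. [4], and the traversal is the reverse search of Avis and Fukuda [1]. The step that makes these ingredients work together is Lemma 6.

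## 2 Preliminaries

**Graphs.** Our graphs are finite, simple and non-empty, and may be disconnected. For a vertex set $U$, we write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. We abbreviate $N(\{v\})$, $U\cup\{v\}$ and $U\setminus\{v\}$ to $N(v)$, $U+v$ and $U-v$.

For $Y\subseteq V(G)$, let $\mathcal C(Y)$ be the set of components of $G-Y$, regarded as vertex sets. A component $C\in\mathcal C(Y)$ is *full* if $N(C)=Y$. For any vertex $v$, let $K(Y,v)$ be the component of $G-(Y-v)$ that contains $v$. When $v\in Y$, it consists of $v$ and the members of $\mathcal C(Y)$ adjacent to $v$.

**Links and potential maximal cliques.** Two distinct vertices of $Y$ are *linked in $Y$* if they are joined by a path of $G$ with no internal vertex in $Y$. Equivalently, they are adjacent or both lie in $N(C)$ for some $C\in\mathcal C(Y)$. Removing other vertices from $Y$ never destroys a link. The following characterization is all we need to know about PMCs. It also lets us recognize them in polynomial time.

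**Lemma 1** (Bouchitté and Todinca [6, Theorem 3.15]). *A vertex set $X$ is a PMC if and only if its vertices are pairwise linked in $X$ and no member of $\mathcal C(X)$ is full.*

For $t\in Y$, let $\Gamma(Y,t)$ consist of $t$ and the vertices linked to $t$ in $Y$. Thus $\Gamma(Y,t)=N(K(Y,t))+t$. This operation recovers a PMC from certain supersets.

**Proposition 2.** *Let $X$ be a PMC, $A\in\mathcal C(X)$ and $t\in X\setminus N(A)$. If $X\subseteq Y\subseteq X\cup A$, then $K(Y,t)=K(X,t)$ and $\Gamma(Y,t)=X$.*

*Proof.* The set $K(X,t)$ is disjoint from $A$, and its neighborhood is $X-t$ by Lemma 1. Hence it is also a component of $G-(Y-t)$. ∎

## 3 Obtaining a PMC from a simpler one

In this section, we construct a predecessor for each PMC. We begin with a greedy procedure that prunes a vertex set while keeping a prescribed subset.

**Lemma 3.** *Let $Q\subseteq Y\subseteq V(G)$, and suppose the vertices of $Q$ are pairwise linked in $Y$. In polynomial time, we can find a set $Z$ with $Q\subseteq Z\subseteq Y$ such that*

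1. *the vertices of $Z$ are pairwise linked in $Z$, and*
2. *every full member of $\mathcal C(Z)$ belongs to $\mathcal C(Y)$.*

*In particular, $Z$ is a PMC if no $C\in\mathcal C(Y)$ satisfies $Q\subseteq N(C)$.*

*Proof.* Start with $Z=Y$ and scan the vertices of $Y$, taking those of $Q$ first. If the scanned vertex $y$ is still in $Z$, *process* it by replacing $Z$ with $\Gamma(Z,y)$.

Processing a vertex of $Q$ removes no vertex of $Q$, so all of $Q$ is processed. A processed vertex is linked to every other remaining vertex, so it is never removed later. Hence the final set $Z$ contains $Q$. It satisfies condition 1, since all its vertices have been processed.

For condition 2, let $C\in\mathcal C(Z)\setminus\mathcal C(Y)$. Consider the step at which $C$ first became a component, say when processing $y$ replaced $Z'$ with $\Gamma(Z',y)$. Then $C$ contains a vertex of $Z'$. Suppose $y\in N(C)$, and follow a path from $y$ through $C$ until it first meets $Z'\cap C$. The vertex reached is linked to $y$ in $Z'$. So it lies in $\Gamma(Z',y)$, which is disjoint from $C$, a contradiction. Therefore $y\in Z\setminus N(C)$, and $C$ is not full. ∎

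**Corollary 4.** *If $a\in V(G)$ and $X\in\Pi(G-a)$, then $X$ or $X+a$ is a PMC of $G$.*

*Proof.* Apply Lemma 3 in $G$ with $Q=X$ and $Y=X+a$. The members of $\mathcal C(Y)$ are the components of $(G-a)-X$, and none of them is adjacent to every vertex of $X$. ∎

The converse can fail because two vertices may depend on a single component for their link. We now deal with such components.

**Definition 5.** Let $X$ be a PMC and $A\in\mathcal C(X)$. A pair of distinct vertices of $X$ is *critical* for $A$ if they are non-adjacent and $A$ is the only member of $\mathcal C(X)$ adjacent to both. We call $A$ *active* if it has a critical pair.

The next lemma shrinks an active component towards a given vertex $r$, in a way that can be undone by guessing two vertices.

**Lemma 6.** *Let $X$ be a PMC, let $A\in\mathcal C(X)$ be active, and let $r\in A$ and $t\in X\setminus N(A)$. In polynomial time, we can find a PMC $Z$ containing $t$ such that*

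1. *$X=\Gamma(Z\cup N(b),t)$ for some $b\in Z$,*
2. *$K(Z,t)\supsetneq K(X,t)$, and*
3. *$r\in Z$ or $K(Z,r)\subsetneq A$.*

*Proof.* Let $W$ be the union of the critical pairs for $A$, so that $\emptyset\neq W\subseteq N(A)$. If $W\subseteq N(r)$, put $R=\emptyset$ and $B=\{r\}$. Otherwise, grow a connected set $R\subseteq A$ from $\{r\}$, one vertex at a time, for as long as this is possible while keeping $W\not\subseteq N(R)$. Then put $B=N(R)\cap A$, which is non-empty because $R\ne A$ and $A$ is connected. In both cases, the set $P=W\setminus N(R)$ is non-empty, and

$$\text{every vertex of } B \text{ is adjacent to every vertex of } P. \tag{$*$}$$

Choose a critical pair $\{x,y\}$ with $x\in P$ and, if there is such a pair, with $y\notin P$. Put

$$Y=(X\cup A)\setminus(R+x),\qquad Q=(X\setminus P)\cup B\cup\{y\}.$$

Then $Q\subseteq Y$. Also $t\in Q$, since $t\notin W$. We verify the hypotheses of Lemma 3.

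First, any two vertices of $Q\cap X$ are linked in $Y$. If they do not form a critical pair, they are linked by an edge or by a member of $\mathcal C(X)$ other than $A$. Suppose they form a critical pair. The only vertex of $Q$ that can lie in $P$ is $y$, and if it does, then no critical pair has exactly one vertex in $P$. So both vertices lie in $W\setminus P\subseteq N(R)$, and they are linked through $R$.

Next, each $b\in B$ is linked in $Y$ to every other vertex $v\in Q$. If $v\in N(R)$, they are linked through $R$. If $v\in P$, they are adjacent by $(*)$. Otherwise $v\in X\setminus W$, so $\{x,v\}$ is not critical, and some path from $v$ to $x$ has no internal vertex in $X\cup A$. As $x\notin Y$, appending the edge $xb$ gives the required link.

Finally, each member of $\mathcal C(Y)$ has no neighbor at some vertex of $Q$. Since $x\notin N(R)$, these members are the following.

- The set $R$, if it is non-empty. It is not adjacent to $t$.
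- The set formed by $x$ and the members of $\mathcal C(X)\setminus\{A\}$ adjacent to $x$. It is not adjacent to $y$, because $\{x,y\}$ is critical.
- The remaining members of $\mathcal C(X)\setminus\{A\}$. They are not adjacent to any vertex of $B$.

Lemma 3 thus gives a PMC $Z$ with $Q\subseteq Z\subseteq Y$. Take any $b\in B$. By $(*)$, we have $X\subseteq Z\cup N(b)\subseteq X\cup A$, so statement 1 follows from Proposition 2. Since $Z\subseteq (X\cup A)-x$, the component $K(Z,t)$ contains both $K(X,t)$ and its neighbor $x$. This is statement 2. If $R=\emptyset$, then $r\in B\subseteq Z$. Otherwise $N(R)\subseteq Q\subseteq Z$ and $R\cap Z=\emptyset$, so $K(Z,r)=R\subsetneq A$. This is statement 3. ∎

To measure progress, we define the *rank* of a PMC $X$ with respect to a vertex $a$ by

$$\rho_a(X)=\begin{cases}\phantom{-}|K(X,a)| & \text{if } a\notin X,\\ -|K(X,a)| & \text{if } a\in X.\end{cases}$$

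We can now state the goal of this section. The operations $N$, $K$, $\mathcal C$ and $\Gamma$ refer to $G$.

**Theorem 7.** *Let $G$ have at least two vertices, let $a\in V(G)$, and let $X\in\Pi(G)$. In polynomial time, we can find a set $Z$ of one of the following types.*

- **(a)** *$Z\in\Pi(G-a)$, and $X=Z$ or $X=\Gamma(Z+a,a)$.*
- **(b)** *$Z\in\Pi(G)$, $\rho_a(Z)<\rho_a(X)$, and $X=\Gamma(Z\cup N(b),t)$ for some $b,t\in Z$.*

*Whenever $X-a\in\Pi(G-a)$, the set found is $Z=X-a$, of type (a).*

*Proof.* If $X-a\in\Pi(G-a)$, return $Z=X-a$. It is of type (a), since $\Gamma(X,a)=X$ when $a\in X$. Assume from now on that $X-a\notin\Pi(G-a)$.

Suppose $a\notin X$, and let $A\in\mathcal C(X)$ contain $a$. Deleting $a$ creates no full component, so it must destroy a link. Hence $A$ is active. Apply Lemma 6 with $r=a$ and any $t\in X\setminus N(A)$, which exists because $A$ is not full. By statements 1 and 3, the result is of type (b).

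Suppose $a\in X$. Deleting $a$ destroys no link between the other vertices of $X$, so some $A\in\mathcal C(X)$ has $N(A)=X-a$. If $A$ is active, apply Lemma 6 with $t=a$ and any $r\in A$. By statements 1 and 2, the result is of type (b).

If this $A$ is not active, then the vertices of $Q=X-a$ are pairwise linked in $Y=Q\cup A$, in the graph $G-a$. Apply Lemma 3 in $G-a$ to obtain $Z$. We have $Z\ne Q$, since otherwise $A$ would be a full component violating condition 2 of that lemma. So $Z$ contains a vertex of $A$. No component of $(G-a)-Y$ is adjacent to this vertex, and therefore $Z\in\Pi(G-a)$. Since $X\subseteq Z+a\subseteq X\cup A$, Proposition 2 gives $X=\Gamma(Z+a,a)$. Thus $Z$ is of type (a). ∎

## 4 Polynomial delay generation of PMCs

As in [10], generating a set *with polynomial delay* means that each member is output exactly once, and that time $n^{O(1)}$ is spent before the first output, between successive outputs, and after the last output.

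Number the vertices $v_1,\dots,v_n$, and let $G_i=G[\{v_1,\dots,v_i\}]$. A *node* of *level* $i$ is a pair $(i,X)$ with $X\in\Pi(G_i)$. The only node of level 1 is the *root* $(1,\{v_1\})$.

For a node $(i,X)$ with $i\ge2$, apply Theorem 7 to $G_i$, $a=v_i$ and $X$, resolving every choice by the vertex numbering. The *parent* of $(i,X)$ is $(i-1,Z)$ if the result $Z$ is of type (a), and $(i,Z)$ if it is of type (b). By Theorem 7, every child of a node $(i,Z)$ is among the following $O(n^2)$ *candidates*:

- $(i+1,Z)$ and $(i+1,\Gamma(Z+v_{i+1},v_{i+1}))$, computed in $G_{i+1}$, if $i<n$;
- $(i,\Gamma(Z\cup N(b),t))$ for $b,t\in Z$, computed in $G_i$.

**Algorithm 1.** Call Visit$(1,\{v_1\})$, where Visit$(i,Z)$ does the following.

1. If $i=n$, output $Z$.
2. List, without repetition, the candidates of $(i,Z)$ that are nodes and have parent $(i,Z)$.
3. Call Visit on each of them.

We are ready for the main result.

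**Theorem 8.** *For every graph $G$, and in particular for every triconnected planar graph, $\Pi(G)$ can be generated with polynomial delay and in polynomial space.*

*Proof.* Passing from a node to its parent either lowers the level, or keeps the level $i$ and lowers the rank $\rho_{v_i}$. The rank takes at most $2n$ values. Hence the nodes form a rooted tree of depth at most $2n^2$, and Algorithm 1 traverses it in depth-first order. Each member of $\Pi(G)=\Pi(G_n)$ is therefore output exactly once.

Every node $(i,Z)$ with $i<n$ has a child. Indeed, by Corollary 4, one of $(i+1,Z)$ and $(i+1,Z+v_{i+1})$ is a node, and its parent is $(i,Z)$ by the last sentence of Theorem 7. So whenever the traversal enters a new node, it either produces an output or descends further. Consequently, before the first output, between two outputs, and after the last output, it makes at most $2n^2$ upward moves followed by at most $2n^2$ downward moves.

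Each move takes polynomial time, by Lemma 1 and Theorem 7. The algorithm stores only the lists of children along the current path from the root, and these have polynomial total size. ∎

**Remark.** The test in Lemma 1 and the constructions in Section 3 each take $O(n)$ graph searches or scans of the adjacency matrix, hence time $O(n^3)$. Step 2 therefore takes time $O(n^5)$, and the delay is $O(n^7)$.

## 5 Computing the treewidth

The application to planar treewidth in [10] now needs no decomposition into triconnected components. For general graphs, the following bound also follows from the result of [2].

**Corollary 9.** *The treewidth of a graph $G$, planar or not, can be computed in time $|\Pi(G)|n^{O(1)}$.*

*Proof.* List $\Pi(G)$ by Theorem 8. Then run the algorithm of Bouchitté and Todinca [6], which computes the treewidth from $G$ and $\Pi(G)$ in time $|\Pi(G)|n^{O(1)}$. ∎

## 6 Future work

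We have not tried to optimize the delay, and the exponent 7 can probably be lowered. It would be interesting to know whether the classification in [10] gives a much smaller delay for planar graphs when combined with the tree of Section 4.

## References

1. D. Avis and K. Fukuda. Reverse search for enumeration. *Discrete Appl. Math.* 65:21–46, 1996.
2. Bergé, Limouzy and Schivre. Work on the output-linear listing of potential maximal cliques, 2026. Cited as reported in [11, Section 1].
3. A. Berry, J.-P. Bordat and O. Cogis. Generating all the minimal separators of a graph. *Int. J. Found. Comput. Sci.* 11(3):397–403, 2000.
4. A. Berry, J.-P. Bordat, P. Heggernes, G. Simonet and Y. Villanger. A wide-range algorithm for minimal triangulation from an arbitrary ordering. *J. Algorithms* 58(1):33–66, 2006.
5. H. L. Bodlaender, L. Cai, J. Chen, M. R. Fellows, J. A. Telle and D. Marx. Open problems in parameterized and exact computation, IWPEC 2006. Technical report, Utrecht University, 2006.
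6. V. Bouchitté and I. Todinca. Treewidth and minimum fill-in: Grouping the minimal separators. *SIAM J. Comput.* 31(1):212–232, 2001.
7. V. Bouchitté and I. Todinca. Listing all potential maximal cliques of a graph. *Theor. Comput. Sci.* 276(1–2):17–32, 2002.
8. C. Brosse, A. Conte, V. Limouzy, G. Punzi and D. Rucci. Output-sensitive enumeration of potential maximal cliques in polynomial space. arXiv:2402.18265, 2024.
9. F. V. Fomin and Y. Villanger. Treewidth computation and extremal combinatorics. *Combinatorica* 32(3):289–308, 2012.
10. A. Grigoriev, Y. Kobayashi, H. Tamaki and T. C. van der Zanden. A polynomial delay algorithm generating all potential maximal cliques in triconnected planar graphs. *IPEC 2025*, LIPIcs 358, 21:1–21:17. arXiv:2506.12635.
11. B. Kenig. Enumerating small potential maximal cliques with fixed-parameter delay. arXiv:2610.24856, 2026.
12. K. Kurita and Y. Kobayashi. Efficient enumerations for minimal multicuts and multiway cuts. arXiv:2006.16222, 2020.
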